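\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{A short proof of the spectral bound\\ for quadrature rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Steinerberger proved that a quadrature rule
$$ \int_{M}{\phi(x)\, dx} \simeq \sum_{i=1}^{n}{a_i \phi(x_i)}, \qquad a_i \geq 0,$$
on a closed $d$-dimensional manifold is exact for no more than the first $c_d n + o(n)$ Laplacian eigenfunctions. We give a short proof, with the same constant, that compares the heat energy of the rule at two times. It uses the maximum principle and Weyl's law and quotes no heat kernel estimate. A further short argument gives the optimal constant in dimensions 8 and 24.
\end{abstract}

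\maketitle

\section{Introduction}
\subsection{Exact integration.} Let $M$ be a compact $d$-dimensional Riemannian manifold without boundary. Let $\phi_0, \phi_1, \dots$ be an orthonormal basis of $L^2(M)$ with $\phi_0$ constant and
$$ -\Delta \phi_\ell = \lambda_\ell \phi_\ell, \qquad 0 = \lambda_0 \leq \lambda_1 \leq \dots$$
We say that nodes $x_1, \dots, x_n \in M$ and weights $a_1, \dots, a_n \geq 0$ form a \emph{rule of order $k$} if
$$ \int_{M}{\phi_\ell(x)\, dx} = \sum_{i=1}^{n}{a_i \phi_\ell(x_i)} \qquad \mbox{for}~0 \leq \ell \leq k.$$
How large can $k$ be in terms of $n$? On the sphere, with equal weights, this asks for the minimal size of a spherical design. The classical bounds there are due to Delsarte, Goethals \& Seidel \cite{dgs} and Yudin \cite{yudin}; see Salmon \cite{salmon} for recent work. On a general manifold, Steinerberger \cite{stein} proved $k \leq c_d n + o(n)$ with an explicit $c_d$. The bound $k \leq Cn$, with an unspecified constant, also follows from the Cassels--Montgomery inequality of Brandolini, Gariboldi \& Gigante \cite{bgg}, who use the Hadamard parametrix to remove a logarithm from a result of Bilyk, Dai \& Steinerberger \cite{bds}.

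The only proof of the explicit bound that we know of is the original one. It estimates the Rayleigh quotient of $\sum_i a_i e^{t\Delta}\delta_{x_i} - 1$ and therefore has to control derivatives of the heat kernel. For nearby nodes it differentiates the full short-time expansion. For distant nodes it combines bounds on the logarithmic derivative, going back to Sheu \cite{sheu}, with Gaussian upper bounds.

\subsection{Main results.} We prove both theorems of \cite{stein} without any of these three tools. They are replaced by one application of the maximum principle. The first theorem is an energy inequality.

\begin{theorem} There is a constant $c$, depending only on $M$, such that for every rule of order $k$ and every $t>0$
$$ \lambda_k \leq \frac{c}{t} \cdot \frac{ \sum_{i,j=1}^{n}{a_i a_j \left\langle e^{t\Delta} \delta_{x_i}, e^{t \Delta} \delta_{x_j} \right\rangle } }{ \sum_{i,j=1}^{n}{a_i a_j \left\langle e^{t\Delta} \delta_{x_i}, e^{t \Delta} \delta_{x_j} \right\rangle } - \vol(M)}.$$
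\end{theorem}

This implies \cite[Theorem 1]{stein}, where each term of the numerator carries the larger factor $1/t + \dist(x_i,x_j)^2/t^2$ in place of $1/t$. The second theorem is the bound on the order.

\begin{theorem}[Steinerberger \cite{stein}] Every rule of order $k$ with $n$ nodes satisfies
$$ k \leq c_d n + o(n), \qquad c_d = \frac{\left( \frac{d}{2} + 1\right)^{\frac{d}{2} + 1}}{\Gamma\left(\frac{d}{2} + 1\right)},$$
where the error term depends only on $M$ and $n$.
\end{theorem}

The idea is that exactness makes the heat energy relax at least as fast as $e^{-\lambda_k t}$, while a positive sum of Gaussians cannot decay faster than $t^{-d/2}$. At times of size $1/\lambda_k$ both can hold only if the energy is already bounded, and that requires many nodes.

We take from \cite{stein} the heat energy, its lower bound by the diagonal terms, and the final use of Weyl's law. Comparing two times amounts to the linear programming method of \cite{dgs} with a difference of two heat kernels as auxiliary function. The Lemma in Section 2 is a weak form of the asymptotics of Minakshisundaram \& Pleijel \cite{mp}, and its proof by comparison is in the spirit of Cheeger \& Yau \cite{cy}. Under nonnegative Ricci curvature, the heat kernel itself cannot decay faster than $t^{-d/2}$, by Li \& Yau \cite{ly}. We use none of these results.

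Once the proof involves only values of the energy, it is natural to use more than two times. This gives the following supplement, on which Theorems 1 and 2 do not depend. We write $\widehat{f}(\xi) = \int_{\mathbb{R}^d} f(x) e^{-i x \cdot \xi}\, dx$.

\begin{theorem} Let $f \geq 0$ be a radial Schwartz function on $\mathbb{R}^d$ with $f(0)>0$ and $\widehat{f}(\xi) \leq 0$ for $|\xi| \geq 1$. Then Theorem 2 holds with $c_d$ replaced by
$$ c(f) = \frac{\widehat{f}(0)}{(4\pi)^{d/2}\, \Gamma\left(\frac{d}{2}+1\right) f(0)}.$$
\end{theorem}

The number $2^{-d} c(f)$ is the bound of Cohn \& Elkies \cite{ce} on the density of sphere packings in $\mathbb{R}^d$. When $M$ is a sphere, bounds in terms of Euclidean packings are due to Gorbachev and to Huang, see \cite[Appendix E.5]{huang} and the references there.

\section{Proof of Theorem 1}
All statements are invariant under scaling the metric, so we assume $\vol(M) = 1$. We write $m = d/2$. The letter $C$ and all implicit constants depend on $M$ but never on the rule. The heat kernel is
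$$ p_t(x,y) = \left[e^{t\Delta}\delta_x\right](y) = \sum_{\ell=0}^{\infty} e^{-\lambda_\ell t} \phi_\ell(x) \overline{\phi_\ell(y)}.$$
Fix a smooth function $\rho$ on $M \times M$ that equals $\dist(x,y)^2$ near the diagonal and is positive off the diagonal, and set
$$ g_t(x,y) = (4\pi t)^{-m} e^{-\rho(x,y)/(4t)}.$$
The ratio $p_t/g_t$ is hard to control far from the diagonal, where both kernels are tiny. Adding 1 to both removes the difficulty. It will cost nothing, because the heat energy is at least 1 anyway.

\begin{lemma} For all $x,y \in M$ and $0 < t \leq 1$,
$$ e^{-C\sqrt{t}} \leq \frac{p_t(x,y) + 1}{g_t(x,y) + 1} \leq e^{C\sqrt{t}}.$$
\end{lemma}

\begin{proof} Fix $x$ and let $\nabla$ and $\Delta$ act on $y$. By the chain rule,
$$ (\partial_t - \Delta) g_t = Q g_t, \qquad Q = \frac{\Delta \rho - 2d}{4t} + \frac{4\rho - |\nabla \rho|^2}{16 t^2}.$$
If $\eta > 0$ is small enough, depending on $M$, then on $\{\rho \leq \eta\}$ normal coordinates give $|\nabla \rho|^2 = 4\rho$ and $\Delta \rho = 2d + O(\rho)$. Hence $|Q| \leq C/\sqrt{t}$ where $\rho \leq \eta \sqrt{t}$. Everywhere else, $|Q g_t| \leq C t^{-m-2} e^{-\eta/(4\sqrt{t})}$, which is bounded. So $u_t = g_t(x, \cdot) + 1$ satisfies
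$$ \left|(\partial_t - \Delta) u_t \right| \leq \frac{A}{\sqrt{t}}\, u_t$$
on all of $M$, with $A$ depending only on $M$. This says that $e^{2A\sqrt{t}} u_t$ is a supersolution and $e^{-2A\sqrt{t}} u_t$ a subsolution of the heat equation. By the maximum principle, for $0<s<t$,
$$ e^{-2A\sqrt{t}}\, u_t \leq e^{(t-s)\Delta} u_s \leq e^{2A\sqrt{t}}\, u_t.$$
As $s \rightarrow 0$, the measures $g_s(x,y)\,dy$ converge weakly to $\delta_x$ and $p_{t-s} \rightarrow p_t$ uniformly. The middle term therefore tends to $p_t(x, \cdot) + 1$.
\end{proof}

Given a rule of order $k$, consider its heat energy and its Gaussian energy
$$ E(t) = \sum_{i,j=1}^{n} a_i a_j\, p_t(x_i, x_j), \qquad G(t) = \sum_{i,j=1}^{n} a_i a_j\, g_t(x_i, x_j).$$
Put $b_\ell = \left|\sum_i a_i \phi_\ell(x_i)\right|^2$. Exactness gives $\sum_i a_i = 1$ and $b_1 = \dots = b_k = 0$, so that $E(t) = 1 + \sum_{\ell > k} b_\ell e^{-\lambda_\ell t}$. In particular $E$ is nonincreasing, $E \geq 1$, and
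\begin{equation} \label{spectral}
e^{\lambda_k t} \left(E(t) - 1\right) \quad \mbox{is nonincreasing.}
\end{equation}
Since the weights are nonnegative,
\begin{equation} \label{spatial}
(4\pi t)^{m} G(t) = \sum_{i,j=1}^{n} a_i a_j e^{-\rho(x_i,x_j)/(4t)} \quad \mbox{is nondecreasing and at least} \quad \sum_{i=1}^{n} a_i^2 \geq \frac{1}{n}.
\end{equation}
Finally, summing the Lemma against $a_i a_j$ gives, for $0 < t \leq 1$,
\begin{equation} \label{compare}
e^{-C\sqrt{t}} \leq \frac{E(t) + 1}{G(t) + 1} \leq e^{C\sqrt{t}} \qquad \mbox{and, since $E \geq 1$,} \qquad G(t) = \big(1 + O(\sqrt{t})\big) E(t).
\end{equation}
Both theorems follow from these three facts.

\begin{proof}[Proof of Theorem 1] The double sum in the statement is $E(2t)$. It exceeds 1, since otherwise $\sum_i a_i \delta_{x_i}$ would equal the volume measure. We have $E(t) \leq c E(2t)$ for all $t>0$: for $t \leq 1/2$ this follows from \eqref{compare}, $G(t) \leq 2^m G(2t)$ and $E \geq 1$, and for $t \geq 1/2$ from $E(t) \leq E(1/2) \leq \max p_{1/2}$. Now \eqref{spectral} yields
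\[ \lambda_k t \left(E(2t) - 1\right) \leq e^{\lambda_k t} \left(E(2t) - 1\right) \leq E(t) - 1 \leq c E(2t). \qedhere \]
\end{proof}

\section{Proof of Theorem 2}
The only further ingredient is Weyl's law (see \cite{chavel}), which for $\vol(M)=1$ states that
$$ \left(\frac{\lambda_k}{4\pi}\right)^{m} = (1+o(1))\, \Gamma(m+1)\, k \qquad \mbox{as}~k \rightarrow \infty.$$

\begin{proof} Let $\alpha = m+1$, fix $\beta > \alpha$, and consider the two times $s = \alpha/\lambda_k$ and $t = \beta/\lambda_k$. All $o(1)$ terms refer to $k \rightarrow \infty$ and are uniform over rules of order $k$. By \eqref{spectral},
$$ e^{\beta} E(t) - e^{\alpha} E(s) \leq e^{\beta} - e^{\alpha}.$$
By \eqref{spatial} and \eqref{compare}, $E(s) \leq (1+o(1)) (\beta/\alpha)^m E(t)$. Therefore
\begin{equation} \label{bounded}
\left( e^{\beta}\beta^{-m} - e^{\alpha}\alpha^{-m} - o(1) \right) \beta^m E(t) \leq e^{\beta} - e^{\alpha}.
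\end{equation}
The bracket has a positive limit, because $e^{z} z^{-m}$ is strictly increasing for $z > m$. On the other hand, \eqref{spatial}, \eqref{compare} and Weyl's law give
$$ \beta^m E(t) \geq (1 - o(1)) \left(\frac{\lambda_k}{4\pi}\right)^{m} \frac{1}{n} = (1 - o(1))\, \Gamma(m+1)\, \frac{k}{n}.$$
Altogether,
$$ \frac{k}{n} \leq \frac{1}{\Gamma(m+1)} \cdot \frac{e^{\beta} - e^{\alpha}}{e^{\beta}\beta^{-m} - e^{\alpha}\alpha^{-m}} + o(1).$$
As $\beta \downarrow \alpha$, l'H\^opital's rule shows that the last quotient tends to $\alpha^{m+1}/(\alpha - m) = (m+1)^{m+1}$. Given $\varepsilon > 0$, we can thus choose first $\beta$ and then $k_0 = k_0(M, \varepsilon)$ so that every rule has $k \leq k_0$ or $k \leq (c_d + \varepsilon) n$. This is the assertion.
\end{proof}

\section{Proof of Theorem 3}
\begin{proof} Write $\lambda = \lambda_k$, with $k$ large. For a radial Schwartz function $h$, viewed like $\widehat{h}$ as a function of the radius, put
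$$ S(h) = \lambda^m \sum_{i,j=1}^{n} a_i a_j\, h\Big(\sqrt{\lambda \rho(x_i,x_j)}\Big), \qquad T(h) = \sum_{\ell=0}^{\infty} b_\ell\, \widehat{h}\Big(\sqrt{\lambda_\ell/\lambda}\Big).$$
For the Gaussian $h_\tau(x) = (4\pi\tau)^{-m} e^{-|x|^2/(4\tau)}$ these are $G(\tau/\lambda)$ and $E(\tau/\lambda)$. Taking $\beta = m+2$ in \eqref{bounded} gives $E(\beta/\lambda) \leq C$. Hence
$$ E(\tau/\lambda) + G(\tau/\lambda) \leq C (1 + \tau^{-m}) \qquad \mbox{for all}~\tau > 0.$$
Indeed, for $\tau \leq \beta$ use \eqref{spatial} and \eqref{compare}. For $\tau \geq \beta$ use the monotonicity of $E$, \eqref{compare}, and $G(t) \leq 1$ for $t \geq 1$. The choices $\tau = R^2$ and $\tau = R^{-2}$ show that, for $R \geq 1$,
$$ \lambda^m \sum_{\lambda \rho(x_i,x_j) \leq R^2} a_i a_j \leq C R^d \qquad \mbox{and} \qquad \sum_{\lambda_\ell \leq R^2 \lambda} b_\ell \leq C R^d.$$
So $|S(h)| + |T(h)|$ is bounded by a Schwartz seminorm of $h$ that does not depend on the rule. By \eqref{compare}, $S(h_\tau) - T(h_\tau) \rightarrow 0$ as $k \rightarrow \infty$ for each fixed $\tau$. The $h_\tau$ span a dense subspace of the radial Schwartz functions: differentiating in $\tau$ puts every $|x|^{2j} e^{-|x|^2/2}$ in their closed span, and Hermite expansions converge in the Schwartz topology. Thus $S(f) - T(f) \rightarrow 0$, uniformly over rules. The sign conditions on $f$ now give
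$$ \frac{\lambda^m f(0)}{n} \leq S(f) = T(f) + o(1) \leq \widehat{f}(0) + o(1),$$
and Weyl's law finishes the proof.
\end{proof}

The classical lattice rules show how much room is left. Let $\Lambda \subset \mathbb{R}^d$ be a lattice with minimal length $r$, packing density $D$ and dual lattice $\Lambda^*$. On the torus $\mathbb{R}^d/\Lambda^*$ take the $n = N^d$ points of $N^{-1}\Lambda^*/\Lambda^*$ with equal weights. This rule is exact for all eigenfunctions $e^{2\pi i v \cdot x}$ with $v \in \Lambda$ and $|v| < Nr$, and there are $(2^d D + o(1))\, n$ of them. The hexagonal lattice gives the ratio $2\pi/\sqrt{3} > 3$, so the value $d+1$ raised as a possibility in \cite{stein} is not valid for all manifolds.

Viazovska \cite{via} and Cohn, Kumar, Miller, Radchenko \& Viazovska \cite{ckmrv} constructed radial Schwartz functions for which the Cohn--Elkies bound equals the density $\pi^4/384$ of $E_8$ and the density $\pi^{12}/12!$ of the Leech lattice. By Theorem 3, the best constant valid for all $M$ is therefore $2\pi^4/3 \approx 64.9$ when $d=8$ (compared with $c_8 \approx 130.2$) and $2^{24}\pi^{12}/12!$ when $d=24$.

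\end{document}
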